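\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Transport by Osgood velocity fields]{A short proof of well-posedness for transport by Osgood velocity fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
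Fjordholm and M{\ae}hlen proved that the transport equation, read in the Riemann--Stieltjes sense, is well-posed for a class of one-sided Osgood velocities on the line and for log-Lipschitz velocities in any dimension. We give short proofs of both theorems under the original hypotheses. On the line, the main step is to approximate the velocity, rather than decompose the solution: one running minimum gives both the variation bound on the velocity and the $L^1$ estimate behind uniqueness. In several dimensions no $L^1$ estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{eq:transport}
\partial_t u+b\cdot\nabla u=0\quad\text{in }\R^d\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
and its relation to the flow
\begin{equation}\label{eq:ode}
\dot X_t(x)=b(X_t(x),t),\qquad X_0(x)=x.
\end{equation}
The theory of DiPerna--Lions \cite{DL} and Ambrosio \cite{Amb} treats Sobolev and $BV$ fields with bounded divergence. Osgood's condition \cite{Osg} is of a different kind, since it makes \eqref{eq:ode} uniquely solvable without giving $b$ any derivative. Under a two-sided Osgood condition, Ambrosio and Bernard \cite{AB} proved uniqueness of signed measures solving the continuity equation. For divergence-free fields, De~Philippis and Franchi \cite{DF} recently obtained uniqueness of bounded solutions under an $L^p$ version of the condition.

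When the divergence is not even a measure, the product $b\cdot\nabla u$ has to be given a meaning first. Fjordholm and M{\ae}hlen \cite{FM} did so with Young's theory of the Riemann--Stieltjes integral \cite{You}, and proved existence and uniqueness in the resulting class. Our aim is a simpler proof of their two main theorems, which are Theorems~\ref{thm:1d} and~\ref{thm:multi} below. No result of \cite{FM} is used. Beyond textbook analysis, the only input is Young's inequality (Theorem~\ref{thm:young}).

\subsection{An overview of the argument}
Let $d=1$ and suppose that $b(x)-b(y)\leq\omega(x-y)$ for $x>y$, with $\omega$ a concave Osgood modulus. We keep the general plan of \cite{FM}, which is to justify the formal identity
\[
\frac{d}{dt}\|u\|_{L^1}=\int|u|\,d_xb
\]
by a DiPerna--Lions commutator argument, and to bound its right-hand side by an Osgood modulus of $\|u\|_{L^1}$. The bound is the main difficulty. In \cite[Section~3]{FM} it is proved for $BV$ functions by the co-area formula, and then extended through a decomposition of $|u|$ into non-negative $BV$ layers, for which a theory of ``lower box envelopes'' is developed. A separate counting argument \cite[Lemma~2.6]{FM} shows that $b$ has finite $q$-variation for $q>1$.

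All of this can be replaced by one approximation of the velocity,
\[
b_h(x)=\min_{y\leq x}\Bigl(b(y)+\frac{\omega(h)}{h}(x-y)\Bigr).
\]
This function has slope at most $\omega(h)/h$ and lies within $\omega(h)$ of $b$. Summing a geometric series shows that the $q$-variation of $b-b_h$ is $O(h^\theta)$ for some $\theta>0$. Hence $b$ has finite $q$-variation, and Young's inequality gives
\[
\int|u|\,d_xb\leq\frac{\omega(h)}{h}\|u\|_{L^1}+Ch^\theta .
\]
For $h=\|u\|_{L^1}^{1/\theta}$ this reads $h'\leq C\omega(h)$, and Osgood's lemma applies.

The remaining steps also become shorter. If $u$ is averaged over $[x,x+\eps]$, the commutator is exactly the quantity that Young's inequality estimates. Its smallness follows at once, and we need neither a renormalization theorem nor an a priori proof of time continuity. For existence, we observe that when $u_0$ is a Heaviside function the weak formulation is just \eqref{eq:ode}; general data follow by linearity and density. In several dimensions, we show directly that solutions are constant along characteristics.

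Several of these devices have a history. The function $b_h$ is a one-sided form of the classical Lipschitz inf-convolution (cf.~McShane \cite{McS}). The description of $q$-variation through uniform approximation by $BV$ functions is found in Bergh--Peetre \cite{BP}, and {\L}ochowski \cite{Loc} used such approximations to reprove Young's inequality. Tuning a parameter to the current size of the solution is in the spirit of Yudovich \cite{Yud}. Averaging over a thin tube around a characteristic is a technique of Dafermos \cite{Daf}, and the H\"older estimate we combine it with is of Constantin--E--Titi type \cite{CET}. As noted in \cite{FM}, a trade between the H\"older exponents of $b$ and $u$ also appears in Lions--Seeger \cite{LS}.

\subsection{Assumptions and main theorems}
The hypotheses and the notion of solution are those of \cite{FM}. We call a continuous function $\omega\colon[0,\infty)\to[0,\infty)$ an \emph{Osgood modulus} if it is positive on $(0,\infty)$ and $\int_0^1dh/\omega(h)=\infty$. The $p$-variation $|\cdot|_{V^p}$ is recalled in Section~\ref{sec:variation}.

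\begin{assumption}[One dimension]\label{ass:1d}
The measurable field $b\colon\R\times\R_+\to\R$ and the datum $u_0\colon\R\to\R$ satisfy:
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $|b|\leq M$ for some constant $M$;
\item\label{B} $b(\cdot,t)$ is continuous for a.e.~$t$;
\item\label{C} there are $\lambda\in L^1_\loc([0,\infty))$ and a concave Osgood modulus $\omega$ with
\[
b(x,t)-b(y,t)\leq\lambda(t)\,\omega(x-y)\qquad\text{for a.e.~$t$ and all }x>y;
\]
\item\label{D} $\omega(h)/h^\alpha$ is bounded on $(0,1)$ for each $\alpha\in(0,1)$;
\item\label{E} for each $R>0$, $|u_0|_{V^p([-R,R])}$ is finite for some $p\in[1,\infty)$.
\end{enumerate}
\end{assumption}

\begin{definition}\label{def:weak}
For $d=1$, a \emph{weak solution} of \eqref{eq:transport} is a function $u\in L^\infty_\loc(\R\times[0,\infty))$ such that
\begin{enumerate}[label=(\roman*)]
\item\label{def:var} for all $R,T>0$, $\esssup_{0\leq t<T}|u(t)|_{V^p([-R,R])}$ is finite for some $p\in[1,\infty)$;
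\item for all $\phi\in C_c^\infty(\R\times[0,\infty))$,
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_\R u\,\partial_t\phi\,dx\,dt+\int_0^\infty\!\!\int_\R u\,d_x(b\phi)\,dt+\int_\R u_0\,\phi(\cdot,0)\,dx=0,
\end{equation}
where $d_x$ indicates Riemann--Stieltjes integration in $x$.
\end{enumerate}
\end{definition}

The middle term of \eqref{eq:weak} makes sense by Theorem~\ref{thm:young} and \eqref{eq:b-var} below.

\begin{theorem}[One dimension; {\cite[Theorem~1.6]{FM}}]\label{thm:1d}
Under Assumption~\ref{ass:1d}, problem \eqref{eq:transport} has exactly one weak solution. It belongs to $C([0,\infty),L^1_\loc(\R))$ and is determined, up to a null set, by
\begin{equation}\label{eq:formula}
u(X_t(x),t)=u_0(x).
\end{equation}
\end{theorem}

Characteristics may merge, so \eqref{eq:formula} is understood as in \cite[Theorem~4.1]{FM}: for each $t$, almost every $y$ equals $X_t(x)$ for exactly one $x$, and then $u(y,t)=u_0(x)$.

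\begin{theorem}[Several dimensions; {\cite[Theorem~1.7]{FM}}]\label{thm:multi}
Let $b$ be bounded and log-Lipschitz in $x$, or more generally satisfy Assumption~\ref{ass:multi}, and let $u_0$ be locally H\"older continuous on $\R^d$. Then \eqref{eq:transport} has exactly one locally H\"older continuous weak solution, and \eqref{eq:formula} holds everywhere.
\end{theorem}

Theorem~\ref{thm:1d} is proved in Sections~\ref{sec:estimate} and~\ref{sec:1d}. Section~\ref{sec:multi} contains the precise setting of Theorem~\ref{thm:multi} and its proof.

\section{Preliminaries}

\subsection{Notation and normalizations}
Throughout, $I$ and $J$ are compact intervals and $H_a$ is the indicator function of $[a,\infty)$. Constants $C$ may depend on the data, the exponents, the bounded region considered and local bounds on the solution, but never on $t$, $h$ or $\eps$.

Changing $b$ on a null set of times, we let \ref{B} and \ref{C} hold for all $t$. The modulus $\omega$ is concave and non-negative, so it is non-decreasing, while
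\[
K_h\coloneqq\omega(h)/h
\]
is non-increasing. Considering $s\leq h$ and $s>h$ separately, we get
\begin{equation}\label{eq:concave}
\omega(s)\leq\omega(h)+K_hs\qquad(s\geq0,\ h>0).
\end{equation}
Since $\omega(h)\geq\omega(1)h$ on $[0,1]$, Assumption~\ref{ass:1d} remains valid with $\omega(h)+h$ and $1+|\lambda|$ in place of $\omega$ and $\lambda$. We therefore assume that
\[
K_h\geq1\qquad\text{and}\qquad\lambda\geq1 .
\]

\subsection{The flow}

\begin{lemma}[Osgood \cite{Osg}]\label{lem:osgood}
Fix an Osgood modulus $\omega$ and $0\leq\mu\in L^1(0,T)$. If $h\colon[0,T]\to[0,\infty)$ is absolutely continuous, $h'\leq\mu\,\omega(h)$ a.e., and $h(0)\leq\delta$, then $\max h$ has an upper bound which depends only on $\delta,\mu,\omega$ for small $\delta>0$, and which tends to zero with $\delta$.
\end{lemma}

\begin{proof}
The function $t\mapsto\int_\delta^{\max(h(t),\delta)}ds/\omega(s)$ starts at zero and has derivative at most $\mu$, so it never exceeds $\|\mu\|_{L^1}$. But $\int_\delta^\eta ds/\omega(s)\to\infty$ as $\delta\to0$, for each $\eta>0$.
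\end{proof}

Under Assumption~\ref{ass:1d}, solutions of \eqref{eq:ode} exist by Carath\'eodory's theorem, and the distance $h$ between two trajectories obeys $h'\leq\lambda\,\omega(h)$. By Lemma~\ref{lem:osgood}, trajectories depend continuously on their starting point, and two that meet stay together. Thus $X_t$ is well-defined, continuous and non-decreasing. It is onto because $|X_t(x)-x|\leq Mt$. The function $Y_t(y)\coloneqq\max\{x:X_t(x)\leq y\}$ is non-decreasing, and
\begin{equation}\label{eq:inverse}
X_t(Y_t(y))=y,\qquad|Y_t(y)-y|\leq Mt,\qquad H_a\circ Y_t=H_{X_t(a)}.
\end{equation}
The sets $X_t^{-1}(\{y\})$ are disjoint intervals, so all but countably many are single points. Formula \eqref{eq:formula} therefore says that $u(t)=u_0\circ Y_t$ a.e.

\subsection{Functions of finite $p$-variation}\label{sec:variation}
For $1\leq p<\infty$ put
\[
|f|_{V^p(I)}\coloneqq\sup\Bigl(\sum_k|f(x_k)-f(x_{k-1})|^p\Bigr)^{1/p},\qquad\|f\|_{V^p(I)}\coloneqq\sup_I|f|+|f|_{V^p(I)},
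\]
where the first supremum runs over finite increasing sequences in $I$. Let $\osc_If\coloneqq\sup_If-\inf_If$. Directly from the definition,
\begin{alignat}{2}
|f|_{V^p(I)}&\leq|f|_{V^{p_0}(I)}^{p_0/p}\,(\osc_If)^{1-p_0/p}&\qquad&\text{for }p_0\leq p,\label{eq:interp}\\
\sum_k|f|_{V^p(I_k)}^p&\leq|f|_{V^p(I)}^p&&\text{for non-overlapping }I_k\subseteq I.\label{eq:superadd}
\end{alignat}
It is equally immediate that $\|fg\|_{V^p}\leq\|f\|_{V^p}\|g\|_{V^p}$, that a monotone change of variable does not increase the norm, and that $|f|_{V^{1/\alpha}(I)}\leq|I|^\alpha|f|_{C^{0,\alpha}(I)}$.

A function of locally finite variation has one-sided limits, and differs from its right-continuous version on a countable set. As in \cite{FM}, we always work with that version. For a weak solution it is given, for a.e.~$t$, by $\lim_nn\int_x^{x+1/n}u(y,t)\,dy$. This is measurable in $t$ for every $x$, and hence so are the Riemann--Stieltjes sums and integrals below. Also, Definition~\ref{def:weak}\,\ref{def:var} then holds with the full norm $\|\cdot\|_{V^p}$.

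The following density statement is classical.

\begin{lemma}\label{lem:steps}
Let $f\in V^{p_0}(I)$ be right-continuous and let $p>p_0$. Then $f$ is a limit, in the norm of $V^p(I)$, of linear combinations of the functions $H_a$, $a\in I$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and let $x_0=\min I$. Let $x_{k+1}$ be the first point of $I$ after $x_k$ at which $|f-f(x_k)|\geq\eps$; by right-continuity there is a first one if there is any. The process stops because $|f|_{V^{p_0}}<\infty$. The function
\[
f_\eps\coloneqq f(x_0)H_{x_0}+\sum_{k\geq1}\bigl(f(x_k)-f(x_{k-1})\bigr)H_{x_k}
\]
satisfies $|f-f_\eps|\leq\eps$ and $|f_\eps|_{V^{p_0}}\leq|f|_{V^{p_0}}$ on $I$. Apply \eqref{eq:interp} to $f-f_\eps$.
\end{proof}

\subsection{Riemann--Stieltjes integration}

\begin{theorem}[Young \cite{You}]\label{thm:young}
Let $1/p+1/q>1$, $f\in V^p(I)$ and $g\in V^q(I)\cap C(I)$. Then the Riemann--Stieltjes integral $\int_If\,dg$ exists, and
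\begin{equation}\label{eq:young}
\Bigl|\int_I\bigl(f-f(\xi)\bigr)\,dg\Bigr|\leq C_{p,q}\,|f|_{V^p(I)}\,|g|_{V^q(I)}\qquad\text{for every }\xi\in I.
\end{equation}
In particular, taking $C_{p,q}\geq1$,
\begin{equation}\label{eq:young2}
\Bigl|\int_If\,dg\Bigr|\leq C_{p,q}\,\|f\|_{V^p(I)}\,|g|_{V^q(I)}.
\end{equation}
\end{theorem}

We use the product rule in a form that turns \eqref{eq:weak} into an ordinary conservation law.

\begin{lemma}\label{lem:product}
Let $f,g$ be as in Theorem~\ref{thm:young}, with $f$ right-continuous. Fix $x_0\in I$ and set $F(x)\coloneqq\int_{x_0}^xf\,dg$. Then $F$ is continuous, and for smooth $\phi$ vanishing on $\partial I$,
\[
\int_If\,d(g\phi)=\int_I(fg-F)\,\phi'\,dx .
\]
\end{lemma}

\begin{proof}
If $f=H_a$, then $F=(g-g(a))H_a+\text{const}$ is continuous, and both sides equal $-g(a)\phi(a)$. In general, increase $p$ slightly and approximate $f$ as in Lemma~\ref{lem:steps}. By \eqref{eq:young2}, the left-hand sides converge and the primitives $F$ converge uniformly.
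\end{proof}

\section{An $L^1$ estimate on Riemann--Stieltjes integrals}\label{sec:estimate}

The next result takes the place of Lemma~2.6 and Section~3 of \cite{FM}.

\begin{theorem}\label{thm:key}
Let $J=[-R,R]$, and let $\beta\in C(J)$ satisfy $|\beta|\leq M$ and $\beta(x)-\beta(y)\leq\omega(x-y)$ for $x>y$.
\begin{enumerate}[label=(\roman*)]
\item\label{key:var} For every $q\in(1,\infty)$ we have $|\beta|_{V^q(J)}\leq C$.
\item\label{key:L1} For every $p\in[1,\infty)$ there is $\theta=\theta(p)>0$ such that
\begin{equation}\label{eq:key}
\int_I\gamma\,d\beta\leq K_h\|\gamma\|_{L^1(I)}+Ch^\theta\|\gamma\|_{V^p(I)}
\end{equation}
for all $h>0$, all $I\subseteq J$ and all non-negative $\gamma\in V^p(I)$.
\end{enumerate}
The constants depend only on $M$, $R$, $\omega$ and the exponent.
\end{theorem}

\begin{proof}
For $0<h\leq1$ define
\[
m_h(x)\coloneqq\min_{-R\leq y\leq x}\bigl(\beta(y)-K_hy\bigr),\qquad\beta_h(x)\coloneqq K_hx+m_h(x).
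\]
The function $m_h$ is continuous, non-increasing and bounded in absolute value by $M+RK_h$. As $K_h\geq1$, it follows that $|\beta_h|_{V^1(J)}\leq CK_h$. Moreover, by \eqref{eq:concave},
\[
0\leq\beta(x)-\beta_h(x)=\max_{-R\leq y\leq x}\bigl(\beta(x)-\beta(y)-K_h(x-y)\bigr)\leq\omega(h).
\]
Let $q>1$ and $\theta\coloneqq\frac12(1-\frac1q)$. Since $K_{h/2}\leq2K_h$, these two bounds and \eqref{eq:interp} give
\[
|\beta_{h/2}-\beta_h|_{V^q(J)}\leq CK_h^{1/q}\omega(h)^{1-1/q}=C\,\omega(h)\,h^{-1/q}\leq Ch^\theta,
\]
where the last step is \ref{D} with $\alpha=\frac1q+\theta<1$. We sum this over $h,h/2,h/4,\dots$ and use that $\beta_{h/2^n}\to\beta$ pointwise, to obtain
\begin{equation}\label{eq:approx}
|\beta-\beta_h|_{V^q(J)}\leq Ch^\theta\qquad(0<h\leq1).
\end{equation}
With $h=1$, this and $|\beta_1|_{V^q(J)}\leq|\beta_1|_{V^1(J)}\leq C$ prove \ref{key:var}.

For \ref{key:L1}, choose $q>1$ with $1/p+1/q>1$. When $h\leq1$, write
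\[
\int_I\gamma\,d\beta=K_h\int_I\gamma\,dx+\int_I\gamma\,dm_h+\int_I\gamma\,d(\beta-\beta_h).
\]
The second term is non-positive, and the third is at most $Ch^\theta\|\gamma\|_{V^p(I)}$ by \eqref{eq:young2} and \eqref{eq:approx}. When $h>1$, \eqref{eq:key} follows directly from \eqref{eq:young2} and \ref{key:var}.
\end{proof}

Since $\lambda\geq1$, the theorem applies to $\beta=b(\cdot,t)/\lambda(t)$. In particular,
\begin{equation}\label{eq:b-var}
\|b(t)\|_{V^q([-R,R])}\leq C\lambda(t)\qquad\text{for all }q\in(1,\infty),\ R>0.
\end{equation}

\section{Well-posedness in one space dimension}\label{sec:1d}

Assumption~\ref{ass:1d} is in force in this section. Theorem~\ref{thm:1d} follows from Theorems~\ref{thm:existence} and~\ref{thm:uniqueness}, because the difference of two weak solutions with the same datum is a weak solution with datum zero.

\subsection{Existence and time continuity}

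\begin{theorem}\label{thm:existence}
The function $u(x,t)\coloneqq u_0(Y_t(x))$ is a weak solution of \eqref{eq:transport} and belongs to $C([0,\infty),L^1_\loc(\R))$.
\end{theorem}

\begin{proof}
Suppose first that $u_0=H_a$. Then $u(t)=H_{X_t(a)}$ by \eqref{eq:inverse}, which is continuous in $t$ with values in $L^1_\loc$. For a test function $\phi$, equation \eqref{eq:ode} gives, for a.e.~$t$,
\[
\frac{d}{dt}\int_{X_t(a)}^\infty\phi\,dx=\int_{X_t(a)}^\infty\partial_t\phi\,dx-(b\phi)(X_t(a),t)=\int_\R u\,\partial_t\phi\,dx+\int_\R u\,d_x(b\phi).
\]
Integration in $t$ yields \eqref{eq:weak}. By linearity, time continuity and \eqref{eq:weak} hold for all linear combinations of the $H_a$.

Now let $u_0$ be general. Fix $R,T>0$, and put $I=[-R,R]$ and $J=[-R-MT,R+MT]$. For $t\leq T$, the monotone map $Y_t$ sends $I$ into $J$, so
\begin{equation}\label{eq:contraction}
\|f\circ Y_t\|_{V^p(I)}\leq\|f\|_{V^p(J)}\qquad\text{for all $f$ and $p$}.
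\end{equation}
Thus $u$ is locally bounded and satisfies Definition~\ref{def:weak}\,\ref{def:var}. By \ref{E} and Lemma~\ref{lem:steps}, there are $p$ and linear combinations $u_0^n$ of the $H_a$ with $u_0^n\to u_0$ in $V^p(J)$. By \eqref{eq:contraction}, $u_0^n\circ Y_t\to u(t)$ in $V^p(I)$, uniformly for $t\leq T$. Hence $u$ is measurable and lies in $C([0,T],L^1(I))$. If $\phi$ is supported in $I\times[0,T]$, then $|(b\phi)(t)|_{V^q(I)}\leq C\lambda(t)$ for every $q>1$ by \eqref{eq:b-var}. So \eqref{eq:young2} lets us pass to the limit in \eqref{eq:weak}.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{thm:uniqueness}
A weak solution $u$ with $u_0=0$ vanishes almost everywhere.
\end{theorem}

\begin{proof}
Fix $T>0$ and $R>MT$, and let $J=[-R-1,R+1]$. Choose $p$ such that $\|u(t)\|_{V^p(J)}\leq C$ for a.e.~$t<T$, and then $1<q_0<q$ with $1/p+1/q>1$.

\smallskip
\emph{Step 1: Averaging.} Let $F(x,t)\coloneqq\int_0^xu(y,t)\,d_yb(y,t)$. By \eqref{eq:young2} and \eqref{eq:b-var}, $|F|\leq C\lambda(t)$ on bounded sets. Extend $u$, $b$ and $F$ by zero to $t<0$. By Lemma~\ref{lem:product}, \eqref{eq:weak} states that
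\[
\partial_tu+\partial_x(bu-F)=0\qquad\text{in }\mathcal D'(\R^2).
\]
For $0<\eps<1$ set $v_\eps(x,t)\coloneqq\frac1\eps\int_x^{x+\eps}u(y,t)\,dy$. This averaging turns $\partial_x$ into the difference quotient $D_\eps f(x)\coloneqq(f(x+\eps)-f(x))/\eps$, so
\[
\partial_xv_\eps=D_\eps u,\qquad\partial_tv_\eps=D_\eps(F-bu).
\]
Locally, these derivatives are bounded by $C/\eps$ and $C\lambda(t)/\eps$. Therefore $v_\eps$ belongs to $W^{1,1}_\loc(\R^2)$ and has a continuous version, which is locally Lipschitz in $x$ and zero for $t\leq0$. Since $D_\eps(bu)=bD_\eps u+u(\cdot+\eps)D_\eps b$, we have almost everywhere
\begin{equation}\label{eq:commutator}
\partial_tv_\eps+b\,\partial_xv_\eps=r_\eps,\qquad r_\eps(x,t)\coloneqq\frac1\eps\int_x^{x+\eps}\bigl(u(y,t)-u(x+\eps,t)\bigr)\,d_yb(y,t).
\end{equation}

\smallskip
\emph{Step 2: The commutator vanishes.} Let $\sigma_\eps(t)$ be the largest oscillation of $b(t)$ on a subinterval of $J$ of length $\eps$. For $a\in[0,\eps)$, let $x_k$ be the points of $a+\eps\mathbb Z$ in $[-R,R]$, and let $I_k=[x_k,x_k+\eps]$. We apply \eqref{eq:young}, H\"older's inequality (recall that $1/p+1/q>1$), and then \eqref{eq:interp} and \eqref{eq:superadd}. For a.e.~$t<T$ this gives
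\begin{align*}
\eps\sum_k|r_\eps(x_k,t)|&\leq C\sum_k|u(t)|_{V^p(I_k)}|b(t)|_{V^q(I_k)}\\
&\leq C\Bigl(\sum_k|u(t)|_{V^p(I_k)}^p\Bigr)^{1/p}\Bigl(\sum_k|b(t)|_{V^q(I_k)}^q\Bigr)^{1/q}\\
&\leq C\,|u(t)|_{V^p(J)}\,|b(t)|_{V^{q_0}(J)}^{q_0/q}\,\sigma_\eps(t)^{1-q_0/q}.
\end{align*}
The mean of the left-hand side over $a\in[0,\eps)$ is $\int_{-R}^R|r_\eps(x,t)|\,dx$. By \eqref{eq:b-var}, the right-hand side is at most $C\lambda(t)\sigma_\eps(t)^{1-q_0/q}$. Now $\sigma_\eps\leq2M$, and $\sigma_\eps(t)\to0$ by \ref{B}. Dominated convergence yields
\begin{equation}\label{eq:delta}
\delta_\eps\coloneqq\eps+\int_0^T\!\!\int_{-R}^R|r_\eps|\,dx\,dt\to0\qquad\text{as }\eps\to0.
\end{equation}

\smallskip
\emph{Step 3: The $L^1$ balance.} Let $w\coloneqq|v_\eps|$ and $I(t)\coloneqq[-R+Mt,R-Mt]$. Then $w$ is continuous, lies in $W^{1,1}_\loc$ and vanishes at $t=0$. For $t\leq T$, the divergence theorem on the trapezoid swept out by these intervals gives
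\[
\int_{I(t)}w(x,t)\,dx=\int_0^t\Bigl(\int_{I(s)}\partial_tw(x,s)\,dx-M\sum_{x\in\partial I(s)}w(x,s)\Bigr)ds.
\]
By \eqref{eq:commutator} and the chain rule, $\partial_tw\leq|r_\eps|-b\,\partial_xw$ a.e. As $w(s)$ is Lipschitz and $b(s)$ is continuous on $I(s)$, we may integrate by parts:
\[
-\int_{I(s)}b\,\partial_xw\,dx\leq\int_{I(s)}w\,d_xb+M\sum_{x\in\partial I(s)}w(x,s).
\]
The boundary terms cancel, and we arrive at
\begin{equation}\label{eq:balance}
\|w(t)\|_{L^1(I(t))}\leq z(t)\coloneqq\delta_\eps+\int_0^t\Bigl(\int_{I(s)}w\,d_xb\Bigr)^{+}ds .
\end{equation}

\smallskip
\emph{Step 4: Osgood's lemma.} Since $v_\eps(t)$ is an average of translates of $u(t)$, we have $\|w(t)\|_{V^p(I(t))}\leq\|u(t)\|_{V^p(J)}\leq C$ for a.e.~$t<T$. By \eqref{eq:young2} and \eqref{eq:b-var}, the positive function $z$ is therefore absolutely continuous. By \eqref{eq:key} and \eqref{eq:balance}, for a.e.~$t<T$,
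\[
z'(t)\leq\lambda(t)\bigl(K_h\,z(t)+Ch^\theta\bigr)\qquad\text{for every }h>0.
\]
Choose $h=h(t)\coloneqq z(t)^{1/\theta}$. Because $K_h\geq1$, we get $z'\leq C\lambda K_hz$, and so
\[
h'=\frac{h\,z'}{\theta z}\leq C\lambda\,\omega(h),\qquad h(0)=\delta_\eps^{1/\theta},
\]
with $C$ independent of $\eps$. By \eqref{eq:delta} and Lemma~\ref{lem:osgood}, $z\to0$ uniformly on $[0,T]$ as $\eps\to0$. Since $v_\eps\to u$ in $L^1_\loc$, \eqref{eq:balance} shows that $u=0$ a.e.~on $\{(x,t):t\leq T,\ x\in I(t)\}$. Finally, let $R\to\infty$ and then $T\to\infty$.
\end{proof}

\section{The multi-dimensional problem}\label{sec:multi}

We work under the hypothesis of \cite[Section~6]{FM}, which restricts only the radial component of the increments of $b$. Let $\ell(h)\coloneqq h\log(1/h)$ for $h\leq1/e$, and $\ell(h)\coloneqq1/e$ otherwise.

\begin{assumption}\label{ass:multi}
The field $b\colon\R^d\times\R_+\to\R^d$ is measurable, and there are constants $M,L$ such that $|b|\leq M$ and
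\begin{equation}\label{eq:loglip}
\bigl|(b(x,t)-b(y,t))\cdot(x-y)\bigr|\leq L\,|x-y|\,\ell(|x-y|)\qquad\text{for all }x,y,t.
\end{equation}
\end{assumption}

By \eqref{eq:loglip}, each $b_i$ is H\"older continuous in $x_i$ of every order $\kappa<1$, uniformly in the other variables. Theorem~\ref{thm:young} therefore gives meaning to the next definition, in which $\hat x_i$ collects the coordinates other than $x_i$.

\begin{definition}
A locally H\"older continuous function $u$ on $\R^d\times[0,\infty)$ is a \emph{weak solution} of \eqref{eq:transport} if, for all $\phi\in C_c^\infty(\R^d\times[0,\infty))$,
\begin{equation}\label{eq:weak-multi}
\begin{split}
\int_0^\infty\!\!\int_{\R^d}u\,\partial_t\phi\,dx\,dt&+\sum_{i=1}^d\int_0^\infty\!\!\int_{\R^{d-1}}\!\int_\R u\,d_{x_i}(b_i\phi)\,d\hat x_i\,dt\\
&+\int_{\R^d}u_0\,\phi(\cdot,0)\,dx=0.
\end{split}
\end{equation}
\end{definition}

The H\"older exponents of $u$ and $u_0$ may depend on the compact set. We do not require $u$ to be globally bounded; by \eqref{eq:formula}, it is so whenever $u_0$ is. Fields given only for $t\in[0,T]$ are covered too, since they can be extended by zero and the uniqueness proof is local in time.

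The first lemma collects known facts: see Bonicatto--Gusev \cite{BG} for the continuity of $b$, and Bahouri--Chemin--Danchin \cite[Chapter~3]{BCD} for the flow.

\begin{lemma}\label{lem:flow-multi}
Under Assumption~\ref{ass:multi}, $b$ is uniformly continuous in $x$, uniformly in $t$. Trajectories of $b$ exist and are unique in both time directions, and $Y_t(x)\coloneqq X_t^{-1}(x)$ is locally H\"older continuous in $(x,t)$, with bounds that depend on $b$ only through $L$ and $M$.
\end{lemma}

\begin{proof}
Let $0<|x-y|=h\leq1$ and $|z-x|=\sqrt h$. Omitting $t$, we have
\begin{align*}
(b(x)-b(y))\cdot(z-x)={}&(b(x)-b(z))\cdot(z-x)+(b(z)-b(y))\cdot(z-y)\\
&+(b(z)-b(y))\cdot(y-x).
\end{align*}
The direction of $z-x$ is arbitrary, so $|b(x)-b(y)|\leq3L\ell(2\sqrt h)+2M\sqrt h$. Trajectories then exist by Carath\'eodory's theorem. The distance $h$ between two of them obeys $|h'|\leq L\ell(h)$, which gives uniqueness by Lemma~\ref{lem:osgood}. It also gives $|(\log\log(1/h))'|\leq L$ while $0<h<1/e$, whence
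\[
|Y_t(x)-Y_t(y)|\leq|x-y|^{\exp(-Lt)}\qquad\text{if }|x-y|<\exp(-e^{Lt}).
\]
H\"older continuity in time follows, because $Y_t(x)=Y_s(x')$ for a point $x'$ with $|x'-x|\leq M|t-s|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $\rho_\eps$ be a standard radial mollifier, supported in the ball of radius $\eps$.

\smallskip
\emph{Existence.} Here we mollify, as in \cite{FM}. The fields $b^\eps\coloneqq\rho_\eps*b$ satisfy Assumption~\ref{ass:multi} with the same constants, and converge uniformly to $b$. By the Arzel\`a--Ascoli theorem and uniqueness of trajectories, their inverse flows $Y^\eps$ converge locally uniformly to $Y$. The classical method of characteristics shows that $u^\eps\coloneqq u_0\circ Y^\eps$ satisfies \eqref{eq:weak-multi} with $b^\eps$ in place of $b$.

Let $u\coloneqq u_0\circ Y$ and fix a box containing the support of $\phi$. On this box, $u^\eps\to u$ uniformly with a common $\alpha$-H\"older bound, for some $\alpha>0$. Likewise $b^\eps_i\phi\to b_i\phi$ uniformly with a common $\kappa$-H\"older bound in $x_i$, for every $\kappa<1$. By \eqref{eq:interp}, these limits hold in $V^p$ and $V^q$, respectively, for all $p>1/\alpha$ and $q>1$, uniformly over segments of the box parallel to the $x_i$-axis. So \eqref{eq:young2} lets us pass to the limit in \eqref{eq:weak-multi}.

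\smallskip
\emph{Uniqueness.} Let $u$ be any weak solution, and set $F_i(x,t)\coloneqq\int_0^{x_i}u\,d_{x_i}b_i$, with $\hat x_i$ and $t$ frozen. The field $F=(F_1,\dots,F_d)$ is locally bounded by \eqref{eq:young2}, and Lemma~\ref{lem:product} turns \eqref{eq:weak-multi} into
\[
\int_0^\infty\!\!\int_{\R^d}\bigl(u\,\partial_t\phi+(ub-F)\cdot\nabla\phi\bigr)\,dx\,dt+\int_{\R^d}u_0\,\phi(\cdot,0)\,dx=0.
\]
By mollification, this extends to compactly supported Lipschitz $\phi$. Fix a trajectory $\xi(t)=X_t(x_0)$, and put
\[
\psi(x,t)\coloneqq\rho_\eps(x-\xi(t)),\qquad A_\eps(t)\coloneqq\int_{\R^d}u\psi\,dx.
\]
Taking $\phi=\zeta(t)\psi$ with arbitrary $\zeta\in C_c^\infty([0,\infty))$, we find that $A_\eps$ is locally Lipschitz, that $A_\eps(0)=(\rho_\eps*u_0)(x_0)$, and that for a.e.~$t$
\[
A_\eps'(t)=\int_{\R^d}\bigl(u\,(b-b(\xi,t))-F\bigr)\cdot\nabla\psi\,dx.
\]
Fix $T>0$ and such a time $t\leq T$. Let $c\coloneqq u(\xi,t)$ and $E_i(x)\coloneqq\int_{\xi_i}^{x_i}(u-c)\,d_{x_i}b_i$. The function $F_i-E_i-c\,(b_i-b_i(\xi,t))$ does not depend on $x_i$, so its integral against $\partial_{x_i}\psi$ is zero. Hence
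\begin{equation}\label{eq:tube}
A_\eps'(t)=\int_{\R^d}\bigl((u-c)(b-b(\xi,t))-E\bigr)\cdot\nabla\psi\,dx .
\end{equation}

Let $\eps<1$, let $\alpha$ be a H\"older exponent of $u$ on $\{(x,s):s\leq T,\ |x-\xi(s)|\leq1\}$, and put $\kappa\coloneqq1-\alpha/2$. For $|x-\xi|\leq\eps$ we have $|u-c|\leq C\eps^\alpha$. Since $\nabla\psi$ is parallel to $x-\xi$, \eqref{eq:loglip} gives
\[
|(b-b(\xi,t))\cdot\nabla\psi|\leq C\eps^\kappa|\nabla\psi|.
\]
The segment defining $E_i(x)$ stays within distance $\eps$ of $\xi$, so \eqref{eq:young2} with $p=1/\alpha$ and $q=1/\kappa$ gives $|E_i(x)|\leq C\eps^{\alpha+\kappa}$. As $\|\nabla\psi(t)\|_{L^1}\leq C/\eps$, we conclude from \eqref{eq:tube} that
\[
|A_\eps'(t)|\leq C\eps^{\alpha+\kappa-1}=C\eps^{\alpha/2}\qquad\text{for a.e. }t\leq T.
\]
Integrating in time and letting $\eps\to0$, we obtain $u(X_t(x_0),t)=u_0(x_0)$. This is \eqref{eq:formula}, and it determines $u$ because $X_t$ is onto.
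\end{proof}

\begin{remark}
Theorem~6.4 of \cite{FM} also records $L^1_\loc$ stability in $u_0$, with a modulus that depends on regularity bounds for the solutions. Stability under such bounds can be read off from \eqref{eq:formula}. If $u_0^n\to u_0$ in $L^1_\loc$ with common local H\"older bounds, then the convergence is locally uniform, and since $|Y_t(x)-x|\leq Mt$, the solutions converge locally uniformly as well.
\end{remark}

\end{document}
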